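\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\tJ}{\tilde J}
\newcommand{\tG}{\tilde\Gamma}
\newcommand{\tg}{\tilde\gamma}
\newcommand{\lla}{\langle\!\langle}
\newcommand{\rra}{\rangle\!\rangle}

\begin{document}

\title{Non-linear $\sigma$-model on trajectory segments for long range disorder at finite Ehrenfest time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive an effective action for waves in a long range disorder that holds both below and above the Ehrenfest time $t_E$. The medium is a two-dimensional stack of smooth static random layers that scatter forward. We prove that, to all orders in the sources and to leading order in the number of channels, the averaged generating functional is the stationary value of a $\sigma$-model (Eq.~\ref{action}). Its field $Q$, with $Q^2=1$, depends on a segment of a classical trajectory of duration $t_E$. No regularizer is added and no saddle-point approximation is assumed. The derivation rests on a Wick theorem for the momentum transfer, in which two contractions may cross only if they are less than $t_E$ apart. We recover the quasiclassical equation of Kogan and Efetov at times below $t_E$ and show that it fails at longer times. The reduced $\sigma$-model with a collision term follows in the opposite limit.
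\end{abstract}

\maketitle

\section{Introduction}

The non-linear $\sigma$-model \cite{efetov} describes an electron in a disordered metal by a matrix field $Q$ with $Q^2=1$. For impurities of the size of the wavelength $\lambda_F$ its derivation is well understood. A potential varying on a scale $b\gg\lambda_F$ is harder to treat. The electron follows a classical trajectory in it for a long time, and a collision integral cannot be written from the outset.

Ballistic $\sigma$-models were proposed in Refs.~\cite{mk,aasa} and obtained by averaging over a smooth disorder in Refs.~\cite{te,gm}. Kogan and Efetov (KE) \cite{ke} avoided the saddle-point approximation on which most such derivations rely. They wrote the quasiclassical equation for a fixed potential, represented its solution by an integral over $Q$, and averaged afterwards. Their model was put forward for all distances above $\lambda_F$. They argued that coarse graining turns it into a reduced model with a collision term, and left open the derivation of a regularizer that would bring in the Ehrenfest time $t_E$. Formulations with the Moyal product appeared later \cite{est,ma}. These contain the quantum corrections in principle, but further approximations are needed to evaluate them.

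The role of $t_E$ is known from other approaches. Aleiner and Larkin \cite{al} found that interference sets in with a delay $t_E$, and low order correlation functions have been obtained semiclassically for general geometries \cite{brouwer}. Results of all orders exist for a single chaotic cavity. They come from a model diffraction term \cite{vl}, from an effective random matrix theory \cite{sgb}, from the quantum Eilenberger equation at large $t_E$ \cite{mic}, and from sums over correlated trajectories \cite{wkr}. We know of no non-linear equation, derived or conjectured, that covers an extended system at an arbitrary ratio of $t_E$ to the propagation time.

A related line of work concerns free probability. Numerical studies indicate that observables of chaotic maps become freely independent at long times \cite{vp,gomez}. Variables of which some commute and others are free have been studied in mathematics \cite{bs,sw,cf}, and their sums obey central limit theorems with weights attached to crossings \cite{cosy}. There the pattern of commutation is given in advance. We shall have to deduce it from a wave equation.

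In this paper we solve the problem for the forward scattering counterpart of the KE model. We find the generating functional to all orders in the sources and prove that it is given by a $\sigma$-model of a new type. The argument of $Q$ is neither a point of the phase space nor a whole trajectory, but the last $t_E$ of the trajectory. The ballistic and the reduced theories of KE are its two limiting cases. The result concerns the leading order in the number of channels. Weak localization and level statistics are not considered.

Chapter II defines the model and states the result. Chapter III collects estimates for Heisenberg operators, which are used in Chapter IV to prove a Wick theorem. In Chapter V we sum the resulting diagrams and obtain the action. Its limits are studied in Chapter VI, and Chapter VII contains a discussion. The growth of displacements is analyzed in the Appendix.

\section{Formulation of the problem. The action.}

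We consider waves crossing a sequence of thin layers labelled by $n$. In the paraxial approximation the dependence on the transverse coordinate $y$ evolves as
\begin{equation}
\psi_{n+1}=e^{-ip^2/2\hbar}\,e^{-iV_n(y)/\hbar}\,\psi_n ,\qquad p=-i\hbar\partial_y .
\label{model}
\end{equation}
We take Eq.~(\ref{model}) as the definition of the model. If $y$ is measured in units of $b$ and the layers are a distance $d$ apart, then $\hbar=\lambda_Fd/2\pi b^2$. The long range limit is $\hbar\to0$ at fixed $V_n$. The disorder is static, and $n$ plays the role of time.

The layers are independent and identically distributed, with
\begin{equation}
V_n(y)=\sum_{\alpha=1}^{M}v_\alpha\cos(q_\alpha y+\varphi_\alpha).
\end{equation}
Here $M$ is arbitrary but fixed, $v_\alpha$ and $q_\alpha$ are bounded random variables, and each $q_\alpha$ has a probability density. The phases $\varphi_\alpha$ are uniform and independent of everything else. Denoting the disorder average by $\E$, we have
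\begin{equation}
\E V_n'(y)V_n'(y+\eta)=Dc(\eta),\qquad c(\eta)=\int w(q)e^{iq\eta}dq ,
\end{equation}
where $w$ is an even probability density and we assume $D>0$. In particular, $c(\eta)\to0$ at large $\eta$.

The Heisenberg equations are
\begin{equation}
p_{n+1}=p_n+f_n,\qquad y_{n+1}=y_n+p_{n+1},\qquad f_n=-V_n'(y_n).
\label{heis}
\end{equation}
Their classical linearization is a product of independent matrices $\mathsf M_n$ of the Anderson type. By Furstenberg's theorem it has a Lyapunov exponent $\lambda>0$. Moreover, $m^{-1}\E\ln|\mathsf M_m\cdots\mathsf M_1e|\to\lambda$ uniformly in the unit vector $e$ \cite{bl}. We introduce the Ehrenfest time and the scaled variables
\begin{equation}
t_E=\lambda^{-1}\ln(1/\hbar),\qquad t=\frac n{t_E},\qquad
z=(\rho,\vartheta)=\Bigl(\frac{y}{\sqrt{Dt_E^3}},\frac{p}{\sqrt{Dt_E}}\Bigr).
\end{equation}
The direction of motion $\vartheta$ changes by order one during the Ehrenfest time. A unit area in $z$ contains ${\cal N}=Dt_E^2/2\pi\hbar$ channels.

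The retarded function $G^R$ propagates a wave forward by Eq.~(\ref{model}), and the advanced function $G^A$ propagates it backward. A source $J(t,z)$ converts an advanced wave into a retarded one, and $\tJ(t,z)$ does the opposite. The sources are matrices or supermatrices of any fixed size, taken in the Weyl ordering. They are smooth, compactly supported in $t$, and of Schwartz class in $z$. A frequency $\omega$ is included by multiplying them by $e^{\mp i\omega t}$.

The partition function is $Z=\operatorname{Sdet}^{-1}(1-t_E^{-2}G^A\tJ G^RJ)$. We study
\begin{equation}
{\cal L}=\frac{\E\ln Z}{\cal N}
=\frac1{\cal N}\sum_{r\ge1}\frac{1}{r\,t_E^{2r}}\sum_{m_i>n_i,\,n_{i+1}}
\E\operatorname{Tr}\str\bigl[\tJ(m_r)J(n_r)\cdots\tJ(m_1)J(n_1)\bigr],
\label{loops}
\end{equation}
where $J(n)$ is the Heisenberg operator at layer $n$ and $n_{r+1}=n_1$. The term of order $r$ is a closed loop of $2r$ Green functions. We regard ${\cal L}$ as a power series in the sources, and all limits are taken term by term.

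To write the result, we choose a time step $a$ and define the classical random trajectory
\begin{equation}
z_{j+1}=\Phi z_j+\Delta_j,\qquad \Phi(\rho,\vartheta)=(\rho+a\vartheta,\vartheta).
\label{chain}
\end{equation}
The $\Delta_j$ are independent centered Gaussian vectors. The variances of $\Delta^\rho$ and $\Delta^\vartheta$ are $a^3/3$ and $a$, and their covariance is $a^2/2$. The symbol $\lla\cdots\rra$ means averaging over the $\Delta_j$ and integrating over $z_0$.

A \emph{segment} is $\sigma_j=(z_{j-\nu},\dots,z_j)$, with $\nu$ an integer. To each segment we attach a supermatrix in the Riccati parametrization \cite{sm},
\begin{equation}
Q_j(\sigma_j)=T_j\Lambda T_j^{-1},\qquad
T_j=\begin{pmatrix}1&\Gamma_j(\sigma_j)\\ \tG_j(\sigma_j)&1\end{pmatrix},\qquad
\Lambda=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\end{equation}
We require $\Gamma_j=0$ before all sources and $\tG_j=0$ after them. With $J_j=aJ(ja,z_j)$, and similarly for $\tJ_j$, the action is
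\begin{equation}
F_{a,\nu}[Q]=\sum_j\Bigl\langle\!\!\Bigl\langle
\str\ln\bigl[(1-\tG_{j+1}J_{j+1})(1-\tJ_{j+1}\Gamma_j)-\tG_{j+1}\Gamma_j\bigr]
-\str\ln(1-\tG_j\Gamma_j)\Bigr\rangle\!\!\Bigr\rangle .
\label{action}
\end{equation}
It has a unique stationary point given by a power series in the sources without a constant term. Let $F^*_{a,\nu}$ be its value there. Our main result is that both limits in
\begin{equation}
\lim_{\hbar\to0}{\cal L}=-\lim_{\nu\to\infty}F^*_{1/\nu,\,\nu}
\label{main}
\end{equation}
exist and are equal, in every order in the sources. The choice $a\nu=1$ means that a segment lasts exactly one Ehrenfest time.

\section{Displacements of Heisenberg operators}

All operators needed below can be expanded, at any layer $n$, in phase space translations:
\begin{equation}
X=\sum_\xi\hat X_n(\xi)W_n(\xi),\qquad W_n(\xi)=e^{i(\zeta y_n-\eta p_n)/\hbar},\qquad \xi=(\eta,\zeta).
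\end{equation}
The coefficient $\hat X_n(0)$ is the trace per channel. It is positive, cyclic and independent of $n$. We write $\langle X\rangle=\E\hat X_n(0)$ and $\|X\|_r=\langle|X|^r\rangle^{1/r}$, so that $\|X\|_2^2=\E\sum_\xi|\hat X_n(\xi)|^2$.

We call $X$ \emph{bounded} if each norm $\|X\|_r$, $r<\infty$, stays bounded as $\hbar\to0$. We write $X\simeq X'$ if $\|X-X'\|_2\to0$. For bounded operators this relation survives multiplication by other bounded operators, by H\"older's inequality.

Eqs.~(\ref{heis}) are equivalent to $y_{n+1}-2y_n+y_{n-1}=f_n$ with $[y_n,y_{n+1}]=i\hbar$. Reversing $n$ only changes the sign of $\hbar$. Every statement below therefore has a mirror image, which we use freely.

Suppose that $X$ depends only on the layers before $n$. Then the weights $\E|\hat X(\xi)|^2$ evolve from layer $n$ onward by a Markov chain, as operator weights do in random circuits \cite{nvh}. Indeed, passing a layer multiplies $W(\eta,\zeta)$ by
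\[
e^{-i\Theta(y)/\hbar}=\sum_kb_ke^{iky},\qquad \Theta(y)=V(y)-V(y-\eta).
\]
The law of $V$ is invariant under translations, so products $b_k\bar b_{k'}$ with $k\ne k'$ average to zero. The chain is thus
\begin{equation}
(\eta,\zeta)\to(\eta+\zeta+\chi,\ \zeta+\chi),
\label{markov}
\end{equation}
where $\chi=\hbar k$ is drawn with the averaged weight $|b_k|^2$. This is exact at finite $\hbar$.

Let $u_q(t)=e^{iqy_n}$ with $n/t_E\to t$. For a probability density $\varrho$ we define
\begin{equation}
{\cal T}^\varrho_tX=\int\varrho(q)\,u_q(t)Xu_q^\dagger(t)\,dq .
\end{equation}
This multiplies $\hat X_n(\xi)$ by the Fourier transform of $\varrho$ at $\eta$. We write ${\cal T}_t$ for $\varrho=w$. We write ${\cal G}_t$ for the standard Gaussian density, whose multiplier is $e^{-\eta^2/2}$.

An operator is \emph{local at} $t$ if $[X,u_q(t)]\simeq0$ for every $q$. It is \emph{far at} $t$ if $\langle X^\dagger{\cal G}_tX\rangle\to0$. When $X$ contains factors $u_q$, this quantity is understood to be averaged over their wave numbers, with arbitrary fixed densities.

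Being far means that the weight of $|\eta|\le R$ tends to zero for every $R$. It is equivalent to ${\cal G}_tX\simeq0$ and implies ${\cal T}^\varrho_tX\simeq0$ for every $\varrho$. Sums and adjoints of far operators are far. So is the product of a far operator with a bounded local one.

The Appendix establishes three properties of the chain (\ref{markov}). In them $\epsilon>0$ is arbitrary, and $C$, $c$, $s$ are positive constants that may depend on it.

(A) If $|\xi_0|\le K\hbar$ and $n\le(1-\epsilon)t_E$, then $\E\min(|\xi_n|^2,1)\le C(1+K)\hbar^c$.

(B) Let $0\le\beta\le1$, $|\xi_0|\ge\hbar^\beta$ and $(\beta+\epsilon)t_E\le n=O(t_E)$. For each $R$, the probability of $|\eta_n|\le R$ is at most $C(\hbar/|\xi_0|)^s+o(1)$, uniformly in $\xi_0$.

(C) The operator $u_q(t_0)$ is far at $t$ whenever $|t-t_0|>1$.

We need two further tools. The first is a bound on crossing contractions, of a kind familiar from random matrix theory \cite{bbv}. Let $A$ and $B$ be independent of $q$. Writing out ${\cal G}_t$ and integrating over $q$ first, we obtain
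\begin{equation}
\int\varrho(q)\bigl\langle(Au_q(t')B)^\dagger\,{\cal G}_t(Au_q(t')B)\bigr\rangle dq
\le\|B\|_4^2\int\frac{e^{-k^2/2}}{\sqrt{2\pi}}\bigl\|{\cal T}^{\bar\varrho}_{t'}\bigl(A^\dagger u_k(t)A\bigr)\bigr\|_2\,dk ,
\label{cross}
\end{equation}
where $\bar\varrho(q)=\varrho(-q)$. Hence, if $A^\dagger u_k(t)A$ is far at $t'$, then $Au_q(t')B$ is far at $t$ for \emph{every} bounded $B$.

The second tool allows us to test an operator at an earlier time.

(D) There is a constant $c_1>0$ with the following property. Let $0<\mu<1$ and $\delta<c_1\mu$, and let a bounded $Y$ depend only on the layers before $t_1+\delta$. If $Y$ is far at $t_1$, it is far at every $t\ge t_1+\delta+\mu$.

To prove this, let $Y_1$ be the part of $Y$ with $|\xi|<\hbar^{\mu/2}$ at time $t_1+\delta$. By (B),
\[
\langle Y^\dagger{\cal G}_tY\rangle\le\|Y_1\|_2^2+o(1).
\]
For any $X$ we have $\|[e^{iqy},X]\|_2\le|q|\,\|[y,X]\|_2$. By Eqs.~(\ref{heis}), the norms of $[y_n,Y_1]$ and $[p_n,Y_1]$ then grow by at most a fixed factor $C_1$ per layer. At time $t_1$ they are $O(C_1^{\delta t_E}\hbar^{\mu/2})$, which tends to zero for $c_1=\lambda/(2\ln C_1)$. Thus ${\cal G}_{t_1}Y_1\simeq Y_1$, and
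\[
\|Y_1\|_2^2=\langle Y_1^\dagger Y\rangle=\langle Y_1^\dagger{\cal G}_{t_1}Y\rangle+o(1)\to0 .
\]

\section{Wick theorem for the momentum transfer}

For a real, bounded, piecewise continuous function $h$ with compact support we put
\begin{equation}
S(h)=(Dt_E)^{-1/2}\sum_nh(n/t_E)f_n .
\end{equation}
Increments of $\rho$ and $\vartheta$ are built from such sums. A \emph{word} of degree $d$ is a product of $d$ of them. We shall prove that
\begin{equation}
\lim_{\hbar\to0}\langle S(h_1)\cdots S(h_d)\rangle
=\sum_{\rm pairings}\int\prod_{(i,j)}h_i(s_{ij})h_j(s_{ij})\,ds_{ij}\prod_{\rm crossings}\theta(1-|s-s'|).
\label{wick}
\end{equation}
Each pair $(i,j)$ is a chord with its own time $s_{ij}$. Two chords cross if their ends alternate in the word. Each crossing, of chords with times $s$ and $s'$, contributes a step function.

The difficulty is that the potentials entering $S(h)$ also drive the chaotic motion of $y_n$. The ordinary Wick theorem for the disorder is therefore of no direct use.

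We begin with elementary bounds. The $f_n$ are bounded and have zero mean given the earlier layers. Applying the Golden--Thompson inequality layer by layer \cite{aw} gives
\begin{equation}
\langle e^{xS(h)}\rangle\le e^{Cx^2\|h\|^2},\qquad \|h\|^2=t_E^{-1}\sum_nh^2(n/t_E).
\label{subg}
\end{equation}
Hence words are bounded. Removing an interval of length $\mu$ from the supports changes a word by $O(\sqrt\mu)$ in every norm.

By (A), $\|[f_m,u_q(t)]\|_2$ is bounded by a positive power of $\hbar$ when $|m/t_E-t|\le1-\epsilon$. Here one conditions on $V_m$, whose action commutes with $y_m$. A sum $S(h)$ has only $O(\ln\hbar^{-1})$ terms. It follows that words supported in $[t-1,t+1]$ are local at $t$.

Let $Y$ be a word, possibly with a factor $u_q(t_0)$ inserted. Let $Y_s$ denote the same expression with all $h_i$ cut off at time $s$. We add one layer at a time, starting at $s_1\ge t_0$.

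Terms cubic in $f_n$ sum to $O(t_E^{-1/2})$. So do the deviations of the quadratic terms from their conditional means, because these deviations are mutually orthogonal. We obtain an It\^o formula,
\begin{align}
Y_{s_2}-Y_{s_1}&\simeq M+\int_{s_1}^{s_2}ds\sum_{i<j}h_i(s)h_j(s)\,Y'_s\,{\cal T}_s(Y''_s)\,Y'''_s ,
\label{ito}\\
M&=(Dt_E)^{-1/2}\sum_n\sum_ih_i(n/t_E)\,Y'_{n/t_E}f_nY''_{n/t_E}.\nonumber
\end{align}
Primes mark the pieces into which the selected factors cut $Y$, and integrals over $s$ stand for the corresponding sums over layers. If $t\le s_1$, the operation ${\cal G}_t$ does not depend on the layers being added. The terms of ${\cal G}_tM$ are then orthogonal, and
\begin{equation}
\|{\cal G}_tM\|_2^2=\int ds\int w(q)\,dq\,\Bigl\|{\cal G}_t\sum_ih_i(s)Y'_su_q(s)Y''_s\Bigr\|_2^2 .
\label{iso}
\end{equation}

For a word $X$ supported after $t$ we now define its \emph{local part} $[X]_t$ recursively:
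\begin{equation}
[X]_t=X_{t+1}+\int_{t+1}^\infty[\dot X_s]_t\,ds,\qquad
\dot X_s=\sum_{i<j}h_i(s)h_j(s)\,X'_s\,[X''_s]_s\,X'''_s .
\label{loc}
\end{equation}
The word $X''_s$ is supported before $s$, and $[X''_s]_s$ is given by the mirror definition. The recursion ends because $\dot X_s$ has degree lower by two. The result is a linear combination of words supported in $[t,t+1]$.

We prove two statements together, by induction on $d$.

(I$_d$) Let $A$ be a word of degree at most $d$ supported between $t_0$ and $t$, with $|t-t_0|>1$. Let $B$ be bounded and independent of $q$. Then $Au_q(t_0)B$ and $Bu_q(t_0)A$ are far at $t$.

(II$_d$) Let $X$ and $\bar X$ be words of degree at most $d$ supported on one side of $t$. Let $t'$ be equal to $t$ or lie on the other side. Then $\bar Xu_q(t)X-[\bar X]_tu_q(t)[X]_t$ is far at $t'$.

Statement (II$_d$) has two consequences for $X^\circ=X-[X]_t$. Taking $\bar X=1$ and $t'=t$, we see that $X^\circ$ is far at $t$. Therefore
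\begin{equation}
{\cal T}_tX\simeq[X]_t .
\label{twirl}
\end{equation}
Next, taking the local part twice changes nothing, so $X^{\circ\dagger}u_q(t)X^\circ$ is far at $t'$. By Eq.~(\ref{cross}),
\begin{equation}
X^\circ u_q(t')B\ \text{ and }\ Bu_q(t')X^\circ\ \text{ are far at $t$ for every bounded $B$.}
\label{mix}
\end{equation}

Statement (II$_0$) is trivial, and (I$_0$) follows from (C) and Eq.~(\ref{cross}). We now assume both statements for all degrees below $d$.

\emph{Proof of} (II$_d$). Let the words be supported after $t$. We apply Eq.~(\ref{ito}) to $Y=\bar Xu_q(t)X$ from $s_1=t+1$ onward.

In each term of Eq.~(\ref{iso}) the inserted factor $u(s)$ has, on one of its sides, only a word of degree less than $d$. Since $s-t'>1$, the term is far at $t'$ by (I$_{d-1}$). Hence $M$ is far at $t'$.

Consider next the integral in Eq.~(\ref{ito}). A contraction enclosing $u_q(t)$ vanishes, because the enclosed operator is far at $s$ by (I$_{d-1}$). By Eq.~(\ref{twirl}) in lower degree, the remaining contractions give
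\[
\dot{\bar X}_s\,u_q(t)X_s+\bar X_s\,u_q(t)\dot X_s .
\]
We use a secondary induction on the sum of the two degrees. It allows us to replace all words here by their local parts, up to far terms. By Eq.~(\ref{loc}) the integrand then becomes the $s$-derivative of $[\bar X_s]_tu_q(t)[X_s]_t$. Integrating proves (II$_d$).

\emph{Proof of} (I$_d$). By Eq.~(\ref{cross}) and the mirror symmetry, it is enough to treat $t_0<t$ with $B$ also a word of degree at most $d$ supported in $[t_0,t]$. At a cost $O(\sqrt\mu)$ we cut the supports at $t-\mu$. We apply Eq.~(\ref{ito}) to $Y=Au_q(t_0)B$ from $s_1=t_0+1$ onward.

The word $A_{t_0+1}$ is local at $t_0$. Hence $Y_{t_0+1}\simeq u_q(t_0)A_{t_0+1}B_{t_0+1}$, which is far at $t$ by (I$_0$).

Contractions enclosing $u_q(t_0)$ vanish as before. By Eq.~(\ref{twirl}), any other contraction lowers the degree on one side of $u_q(t_0)$. It is therefore far at $t$ by the induction hypothesis.

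It remains to treat $M$. Eq.~(\ref{iso}) cannot be used with ${\cal G}_t$, which now depends on the layers being added. We divide the range of $s$ into blocks of length $\delta<c_1\mu$ and drop the first block. In each of the others we freeze $Y'$ and $Y''$ at the left end $t_1>t_0+1$ of the block. By orthogonality these steps change $M$ by $O(\sqrt\delta)$ in total.

To the contribution of one block we can apply Eq.~(\ref{iso}) with ${\cal G}_{t_1}$. A term with the insertion in $A$ has the form
\[
A'\,u(s)\,A''u_q(t_0)B,\qquad t_1\le s\le t_1+\delta ,
\]
with all words cut off at $t_1$. We write $A'=[A']_{t_1}+A'^\circ$. The term with $A'^\circ$ is far at $t_1$ by Eq.~(\ref{mix}) in degree $d-1$. In the other term, $[A']_{t_1}u(s)$ is local at $t_1$, while $A''u_q(t_0)B$ is far at $t_1$ by (I$_{d-1}$). An insertion in $B$ is treated in the same way from the right.

Thus each block is far at its own $t_1$, and by (D) it is far at $t$. Letting $\delta\to0$ and then $\mu\to0$ proves (I$_d$).

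Eqs.~(\ref{ito}) and (\ref{twirl}) now give $\langle X\rangle=\int\langle\dot X_s\rangle ds+o(1)$. This determines all limiting moments recursively. We must check that the right-hand side of Eq.~(\ref{wick}) obeys the same recursion.

We claim the following for any diagram sum of this type. A chord at time $s$ enclosing a word $X$ supported on one side of $s$ can be erased, provided $X$ is replaced by $[X]_s$. Let $X$ lie after $s$, and argue by induction on its degree.

The terms in which all factors of $X$ have times below $s+1$ are not restricted by the chord. They give $X_{s+1}$. In any other term, take the latest chord with an end in $X$, and call its time $r>s+1$. Both its ends must lie in $X$, since it cannot cross the first chord. By the mirror claim in lower degree, erasing it turns $X$ into $\dot X_r$. By the claim in lower degree, erasing the first chord then gives $[\dot X_r]_s$. Adding the two cases reproduces Eq.~(\ref{loc}).

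Applying the claim to the latest chord of the whole word gives the required recursion. This completes the proof of Eq.~(\ref{wick}).

\section{Summation of the diagrams. The $\sigma$-model on segments.}

We first reduce the loops in Eq.~(\ref{loops}) to Eq.~(\ref{wick}). Expand the sources in exponentials $e^{i\kappa z}$. A translation of $(y_0,p_0)$ does not change the law of the disorder. The average of a product of these exponentials is therefore a number times $e^{i\kappa_{\rm tot}z(0)}$, where $\kappa_{\rm tot}$ is the sum of all $\kappa$ carried to $t=0$ by the free motion. Its trace is ${\cal N}(2\pi)^2\delta(\kappa_{\rm tot})$ times the average $\langle\cdots\rangle$ of the product.

Eqs.~(\ref{heis}) give $z(t+a)=\Phi z(t)+\Delta$, where $\Delta$ is a pair of sums $S(h)$ supported in $[t,t+a]$. By Duhamel's formula and Eq.~(\ref{subg}),
\[
\|e^{i\kappa z(t+a)}-e^{i\kappa\Phi z(t)}\|_2\le C|\kappa|\sqrt a .
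\]
We may thus move the sources to the planes $t_j=ja$, with $a=1/\nu$. The error in each order vanishes as $a\to0$, uniformly for small $\hbar$.

The operator $e^{i\kappa z(t)}$ is a translation with $|\xi|=O(\hbar)$. By (A) it commutes with $\Delta$ in the limit, provided $a<1$. Duhamel's formula then gives
\begin{equation}
e^{i\kappa z(t_{j+1})}\simeq e^{i\kappa\Phi z(t_j)}\,e^{i\kappa\Delta_j}.
\label{carry}
\end{equation}

Using Eq.~(\ref{carry}), we carry the exponential around the loop, absorbing each source when we meet it. It disappears at the end because $\kappa_{\rm tot}=0$. What remains is an ordered product of factors $e^{\pm i\kappa\Delta_j}$. By Eq.~(\ref{subg}) its limit can be found by expanding the exponentials and applying Eq.~(\ref{wick}).

In this expansion the diagrams with $k$ chords have total absolute weight at most $C^k/k!$, with $C$ independent of $a$. For chords in the intervals $j$ and $j'$ we replace $\theta(1-|s-s'|)$ by $1$ if $|j-j'|\le\nu$, and by $0$ otherwise. This affects a region of the chord times of measure $O(k^2a)$, so the error is $O(a)$ for each set of $\kappa$. The averages are bounded by one, and we may integrate over $\kappa$.

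After the replacement, the $\Delta_j$ are mixed Gaussian variables in the sense of Ref.~\cite{bs}, with the covariance given below Eq.~(\ref{chain}). Any $\nu+1$ consecutive ones are ordinary independent Gaussian variables. To prove Eq.~(\ref{main}), it remains to evaluate the loops in this algebra. We do this for arbitrary $a$ and $\nu$.

The algebra is spanned by Wick products, within which no chord has both ends \cite{bs,jz}. The conditional expectation onto a set of indices keeps the Wick products with all indices in the set and annihilates the others.

For a given plane $j$ we consider three sets: the past, with indices below $j$; the future, with indices from $j-\nu$ on; and their intersection, the window. We denote the expectations by $\Pi_p$, $\Pi_f$ and $\Pi_w$. The past and the future are free over the window, as in graph products \cite{cf}. We need this in the following form.

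Take an alternating product of factors from the past and the future, each annihilated by $\Pi_w$. If it contains a past factor, it is annihilated by $\Pi_f$. If it contains a future factor, it is annihilated by $\Pi_p$.

To see the first statement, expand the factors in Wick products and multiply by any future word. Each past factor contains an old index, below $j-\nu$. Each future factor contains a new index, at least $j$. Old and new chords cannot cross. An old chord joins two past factors and so encloses a future factor, whose new chord must lie inside it. That chord in turn encloses a past factor, and so on without end. Hence no pairing contributes. The second statement is the mirror image.

Eq.~(\ref{carry}) describes a linear wave problem for functions of $z$. A retarded wave goes from plane $j$ to plane $j+1$ by the operator
\[
({\cal U}_jg)(z)=g\bigl(\Phi^{-1}(z-\Delta_j)\bigr),
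\]
defined on exponentials, and an advanced wave returns by ${\cal U}_j^{-1}$. The sources act by multiplication. A loop is applied to the constant function, averaged, and integrated over $z$.

Cut the system just after plane $j$. Let $\gamma_j$ and $\tg_j$ be the reflection amplitudes of the earlier and the later part. They belong to the past and the future, respectively. The Green function at the cut is $G(\gamma_j,\tg_j)$, where
\begin{equation}
G(x,\tilde x)=\begin{pmatrix}1&-x\\-\tilde x&1\end{pmatrix}^{-1}.
\end{equation}

Omitting the index $j$, we define $\Gamma$ and $\tG$ in the window algebra by
\begin{equation}
\Pi_wG(\gamma,\tG)=\Pi_wG(\Gamma,\tg)=G(\Gamma,\tG)\equiv G_0 .
\label{sub}
\end{equation}
Every block of $G(x,\tilde x)$ is an affine function of $x(1-\tilde xx)^{-1}$ at fixed $\tilde x$, and of $\tilde x(1-x\tilde x)^{-1}$ at fixed $x$. So Eq.~(\ref{sub}) amounts to two equations, which determine $\Gamma$ and $\tG$ order by order. This is the subordination of free probability \cite{bms}, and we use Haagerup's argument \cite{haag} to exploit it.

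Write $G(\gamma,\tG)=G_0(1+x)$ and $G(\Gamma,\tg)=G_0(1+\tilde x)$, so that $\Pi_wx=\Pi_w\tilde x=0$. Since
\[
G^{-1}(\gamma,\tg)=G^{-1}(\gamma,\tG)+G^{-1}(\Gamma,\tg)-G_0^{-1},
\]
we find
\[
G(\gamma,\tg)=G_0(1+\tilde x)(1-x\tilde x)^{-1}(1+x).
\]
This is $G_0$ times the sum of all alternating products of $x$ and $\tilde x$. Therefore
\begin{equation}
\Pi_fG(\gamma,\tg)=G(\Gamma,\tg),\qquad
\Pi_pG(\gamma,\tg)=G(\gamma,\tG),\qquad
\Pi_wG(\gamma,\tg)=G(\Gamma,\tG).
\label{proj}
\end{equation}
The last equation shows that $Q=(2G_0-1)\Lambda$ is the window average of the full Green function $(2G-1)\Lambda$. The constraint $Q^2=1$ survives this averaging exactly.

We now relate neighboring planes. Consider the waves $(\psi^R,\psi^A)$ excited by unit sources at the cut $j+1$. Let $\Pi$ be the expectation onto the commuting variables $\Delta_{j-\nu},\dots,\Delta_j$. This set is the intersection of the future of $j$ with the past of $j+1$.

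At the cut $j$ the waves equal $G(\gamma_j,\tg_j)(0,\phi)^T$, with $\phi$ in the future of $j$. By Eq.~(\ref{proj}), their averages obey $\Pi\psi^R=\Gamma_j\Pi\psi^A$. Likewise, the averaged waves are reflected beyond the cut $j+1$ with the amplitude $\tG_{j+1}$. The equations connecting the two cuts contain only $\Delta_j$ and the sources, so they are unchanged by $\Pi$. Solving them, we obtain
\[
\Pi G(\gamma_{j+1},\tg_{j+1})=G(\Gamma^+,\tG_{j+1}),\qquad
\Pi G(\gamma_j,\tg_j)=G(\Gamma_j,\tG^-),
\]
where the second equation is the mirror image of the first, and
\begin{equation}
\Gamma^+=J_{j+1}+\Gamma_j(1-\tJ_{j+1}\Gamma_j)^{-1},\qquad
\tG^-=\tJ_{j+1}+\tG_{j+1}(1-J_{j+1}\tG_{j+1})^{-1}.
\end{equation}
Conjugation by ${\cal U}_j$ is implied here. For functions of $z$ it is the substitution (\ref{chain}). Projecting further onto the two windows gives
\begin{align}
\Gamma_{j+1}(1-\tG_{j+1}\Gamma_{j+1})^{-1}&=\E\bigl[\Gamma^+(1-\tG_{j+1}\Gamma^+)^{-1}\bigm|\sigma_{j+1}\bigr],\label{bp1}\\
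\tG_j(1-\Gamma_j\tG_j)^{-1}&=\E\bigl[\tG^-(1-\Gamma_j\tG^-)^{-1}\bigm|\sigma_j\bigr].\label{bp2}
\end{align}

Only classical averages remain. In Eq.~(\ref{bp1}) we average over the oldest increment, which leaves the segment. In Eq.~(\ref{bp2}) we average over the newest one, which enters it.

In each order in the sources, Eq.~(\ref{bp1}) fixes $\Gamma$ by a forward recursion and Eq.~(\ref{bp2}) fixes $\tG$ by a backward one. The solution is therefore unique. The recursion preserves multiplication operators, so $\Gamma_j$ and $\tG_j$ are ordinary functions of the segment $\sigma_j$. Eqs.~(\ref{bp1}) and (\ref{bp2}) are the kinetic equations of the problem at finite Ehrenfest time.

The first term of the action (\ref{action}) can be written in two ways:
\begin{equation}
\str\ln(1-\tG_{j+1}\Gamma^+)+\str\ln(1-\tJ_{j+1}\Gamma_j)
=\str\ln(1-\tG^-\Gamma_j)+\str\ln(1-\tG_{j+1}J_{j+1}).
\label{two}
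\end{equation}
Varying $\tG_{j+1}$ in the first form and $\Gamma_j$ in the second gives exactly Eqs.~(\ref{bp1}) and (\ref{bp2}).

Finally, we rescale $J\to\tau J$ and differentiate at the stationary point. Using Eq.~(\ref{bp1}), we find
\begin{equation}
-\tau\partial_\tau F^*_{a,\nu}=\sum_j\lla\str\,\tau J_j\,\tG_j(1-\Gamma_j\tG_j)^{-1}\rra .
\end{equation}
By Eq.~(\ref{proj}) this is the sum of all loops that start from a marked source $J$. That sum is what $\tau\partial_\tau$ produces in Eq.~(\ref{loops}). Both ${\cal L}$ and $F^*$ vanish at $\tau=0$. All errors made in this Chapter vanish when first $\hbar\to0$ and then $\nu\to\infty$, and Eq.~(\ref{main}) follows.

\section{Ballistic and reduced $\sigma$-models}

Suppose first that the sources occupy a time interval shorter than $t_E$. Then $\Gamma^+$ is already a function of $\sigma_{j+1}$, and Eq.~(\ref{bp1}) gives $\Gamma_{j+1}=\Gamma^+$. By Eq.~(\ref{two}) the terms with $\tG$ cancel in the action. For $a\to0$ we obtain
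\begin{equation}
{\cal L}\to\int dt\,\lla\str\tJ\Gamma\rra,\qquad \frac{d\Gamma}{dt}=J+\Gamma\tJ\Gamma ,
\label{ke}
\end{equation}
where the derivative is taken along the classical trajectory. This is the Riccati form of the KE equation, solved for a fixed trajectory and averaged afterwards. Within our model their procedure is thus correct in all orders up to the full Ehrenfest time.

It is not correct beyond that time. Consider the loop with four sources alternating between the times $0$ and $t$,
\begin{equation}
K_4=\bigl\langle e^{-ik'\vartheta(t)}e^{-ik\vartheta(0)}e^{ik'\vartheta(t)}e^{ik\vartheta(0)}\bigr\rangle .
\end{equation}
On any classical trajectory $K_4=1$, and this is also the value obtained if all crossings are allowed.

In Eq.~(\ref{carry}), three legs of this loop carry the signed wave numbers $k$, $-(k+k')$ and $k'$, and the fourth carries zero. Two chords at times $s<s'$ cross if the earlier joins the first leg to another one and the later joins the third leg to another one. These choices have total weights $k^2$ and $k'^2$. Removing the forbidden region $s'-s>1$, we find, to fourth order in the wave numbers,
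\begin{equation}
\lim_{\hbar\to0}K_4=1-\tfrac12k^2k'^2(t-1)^2\,\theta(t-1)+\cdots .
\label{k4}
\end{equation}
This is the delayed interference of Aleiner and Larkin \cite{al}. It is of the same order in ${\cal N}$ as the classical terms, and Eq.~(\ref{ke}) misses it.

Now let the sources extend over a time much longer than $t_E$, and rescale $t$, $\rho$ and $\vartheta$ to that time. The window in Eq.~(\ref{wick}) shrinks to zero and only non-crossing diagrams survive. The same diagrams survive in $F_{a,0}$ as $a\to0$. We may therefore put $\nu=0$, so that $Q$ depends on a single point $z$.

We expand Eq.~(\ref{bp1}) to second order in $\Delta$. This is legitimate because every order in the sources is a smooth function. The result is
\begin{equation}
(\partial_t+\vartheta\partial_\rho)\Gamma=J+\Gamma\tJ\Gamma+\tfrac12\partial_\vartheta^2\Gamma
+\partial_\vartheta\Gamma\,\tG(1-\Gamma\tG)^{-1}\partial_\vartheta\Gamma ,
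\end{equation}
together with the mirror equation for $\tG$. The same expansion of Eq.~(\ref{action}), followed by one integration by parts, gives up to a total derivative
\begin{equation}
F_{\rm red}=\int dt\,dz\,\str\Bigl[\tfrac12\Lambda T^{-1}(\partial_t+\vartheta\partial_\rho)T
-\tfrac12{\cal J}Q-\tfrac1{16}(\partial_\vartheta Q)^2\Bigr],\qquad
{\cal J}=\begin{pmatrix}0&J\\-\tJ&0\end{pmatrix}.
\label{red}
\end{equation}
This is the reduced ballistic $\sigma$-model with a small angle collision term \cite{te,ke}. Our supertrace counts bosons with the plus sign, opposite to Ref.~\cite{efetov}. Note that Eq.~(\ref{red}) cannot be obtained by coarse graining Eq.~(\ref{ke}), since the latter gives $K_4=1$ at all times.

The crossover is seen most simply in the spectrum of the operator $\vartheta(t)-\vartheta(0)$. By Eq.~(\ref{wick}) it is Gaussian for $t\le1$. For $t\to\infty$ the normalized even moments tend to the Catalan numbers, and the spectrum becomes a semicircle. For all $t$, the limiting fourth moment is
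\begin{equation}
\bigl\langle[\vartheta(t)-\vartheta(0)]^4\bigr\rangle\to3t^2-(t-1)^2\,\theta(t-1).
\end{equation}

\section{Discussion.}

We have obtained the generating functional for a long range disorder at an arbitrary ratio of the propagation time to the Ehrenfest time. Microscopic quantum dynamics enters the answer through a single number, the length of the segment. The disorder met during the last $t_E$ must be kept fixed, as KE did for the whole trajectory. The earlier disorder is averaged self-consistently, as in the reduced model.

The action (\ref{action}) has the form that the color-flavor transformation gives for a quantum graph with random vertices \cite{zirn,aghm}. In our case the vertices are trajectory segments, and no random scattering was put in by hand.

The result also shows what takes the place of the regularizer sought in Ref.~\cite{ke}. Without sources, each step of the action is the logarithm of an overlap of $Q$ on two consecutive segments. To second order in their difference, the symmetric part of this logarithm is $-\frac1{16}\str(Q_{j+1}-Q_j)^2$. Consecutive segments differ only at their ends. The collision term therefore has its full classical strength, but it acts at two points a time $t_E$ apart.

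Let us state the limits of what has been proved. The model is two-dimensional, has independent layers and neglects backscattering. We expect the segment description to hold for isotropic disorder and for billiards, but we have not shown this. The theorem holds order by order in the sources, and we have not estimated the rate of convergence in $\hbar$.

Finally, Eq.~(\ref{main}) identifies the stationary value of the action. Whether fluctuations around the stationary point give the corrections of relative order $1/{\cal N}$ correctly remains open. That step would be needed for weak localization and for the Wigner--Dyson statistics.

\appendix

\section{Growth of the displacements}

Here we prove the properties (A), (B) and (C) of the chain (\ref{markov}). The kick $\chi$ is distributed as the momentum in the state $e^{-i\Theta(y)/\hbar}$, so that
\begin{equation}
\E e^{ix\chi}=\E\exp\{-i[\Theta(\hbar x)-\Theta(0)]/\hbar\}.
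\label{char}
\end{equation}
It follows that
\begin{equation}
\E\chi=0,\qquad \E\chi^2=2D[1-c(\eta)],\qquad \E\chi^4\le C .
\label{mom}
\end{equation}
The variance lies between two positive multiples of $\min(\eta^2,1)$.

For every $\xi_0\ne0$, one step obeys
\begin{equation}
\E|\xi_1|^2\le C|\xi_0|^2,\qquad \E|\xi_1|^{-1}\le C|\xi_0|^{-1}.
\label{step}
\end{equation}
The first bound follows from Eq.~(\ref{mom}). For the second, note that the free motion changes $|\xi|$ by a bounded factor. The kick can reduce $|\xi|$ by a large factor only if $|\eta|<|\zeta|$ and $|\chi|>|\zeta|/2$. This has probability at most $C\eta^2/|\xi_0|^2$, and even then $|\xi|\ge|\eta|$ after the kick.

Let $|\xi_0|\to0$ and $|\xi_0|/\hbar\to\infty$. By Eq.~(\ref{char}), $\chi/|\xi_0|$ has the limiting law of $-V''(0)\eta/|\xi_0|$. For any fixed number of steps, the rescaled chain thus converges to the linearized classical motion. Eq.~(\ref{step}) gives uniform integrability of the powers $\pm s$ with $s<1$.

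Given $\epsilon'>0$, we choose $m$ large, using the uniform convergence to $\lambda$ quoted in Chapter II, and then $s$ small. There are then constants $R_0$ and $r_0$ such that
\begin{equation}
\E|\xi_m|^{\pm s}\le e^{\pm sm\lambda(1\pm\epsilon')}|\xi_0|^{\pm s}
\qquad\text{for }R_0\hbar\le|\xi_0|\le r_0 .
\label{lyap}
\end{equation}
Below we observe the chain every $m$ steps and cover leftover steps by Eq.~(\ref{step}). We take $\epsilon'$ small compared with $\epsilon$.

To prove (A), stop the chain when $|\xi|$ first exceeds $r_0$. Over $m$ steps, the mean of $|\xi|^s$ is multiplied by at most $e^{sm\lambda(1+\epsilon')}$. There is also an additive term $C\hbar^s$ from the region $|\xi|<R_0\hbar$. The mean is therefore at most $C(1+K)\hbar^se^{sn\lambda(1+\epsilon')}$. For $n\le(1-\epsilon)t_E$ this is at most $C(1+K)\hbar^c$. It bounds both the probability of stopping and the contribution of the paths not stopped, which gives (A).

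To prove (B), stop the chain when $|\xi|$ first falls below $R_0\hbar$. Before that, Eqs.~(\ref{step}) and (\ref{lyap}) give
\[
\E|\xi_m|^{-s}\le e^{-sm\lambda(1-\epsilon')}|\xi_0|^{-s}+C .
\]
The probability of stopping by step $n$ is thus at most $(R_0\hbar)^s(|\xi_0|^{-s}+Cn)$. For $n=O(t_E)$ we obtain
\begin{equation}
{\rm Prob}(|\xi_n|<r)\le C(\hbar/|\xi_0|)^s+Cr^s\bigl(1+|\xi_0|^{-s}e^{-sn\lambda(1-\epsilon')}\bigr)+o(1).
\label{small}
\end{equation}
Under the conditions of (B), the bracket is bounded at step $n-N$, where $N$ is the integer part of $\epsilon t_E/2$. It therefore suffices to start from $|\xi_0|\ge r_1$, with $r_1$ fixed, and to show that ${\rm Prob}(|\eta_N|\le R)\to0$ uniformly.

We first show that the expected fraction of the $N$ steps with $|\eta|\le R$ tends to zero. We distinguish four types of such steps, using a large constant $K>4R$ and a small constant $r$.

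(i) $|\zeta|>K$. By Kolmogorov's inequality, $\zeta$ changes by less than $K/2$ during the next $L$ steps, except with probability $CL/K^2$. None of those steps then has $|\eta|\le R$. The fraction of this type is at most $1/L+CL/K^2+o(1)$.

(ii) $|\zeta|\le K+1$ and $|\eta|\ge r$. Since $\zeta$ is a martingale, the conditional mean increment of $\sqrt{1+\zeta^2}$ is never negative. At such a step it exceeds a positive constant depending on $K$ and $r$, by Eq.~(\ref{mom}) and the Paley--Zygmund inequality. The total mean increment is at most $\E|\zeta_N-\zeta_0|\le C\sqrt N$. Hence there are $O(\sqrt N)$ such steps on average, even without the restriction $|\eta|\le R$.

(iii) $|\eta|<r$ and $C_2r<|\zeta|\le K$, with $C_2$ a large fixed constant. By Eq.~(\ref{mom}), the next step obeys the inequalities in (ii) with probability at least $1/2$. There are again $O(\sqrt N)$ such steps.

(iv) $|\xi|\le(C_2+1)r$. By Eq.~(\ref{small}) their fraction is $O(r^s)+o(1)$.

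Taking the limits $\hbar\to0$, $r\to0$, $K\to\infty$ and $L\to\infty$ in this order proves the assertion.

Since $c(\eta)\to0$ at infinity, the conditional variances of the kicks now tend to $2D$ on average. We have
\[
\eta_N=\eta_0+N\zeta_0+\sum_{k=0}^{N-1}(N-k)\chi_k .
\]
The fourth moments of the kicks are bounded, so the martingale central limit theorem applies \cite{hh}. The sum divided by $N^{3/2}$ tends to a Gaussian variable with variance $2D/3$. The probability that $\eta_N$ lies in an interval of fixed length therefore tends to zero, whatever $\xi_0$ is. This proves (B).

To prove (C), let $t_1=t_0+1+\epsilon<t$ and consider
\[
\langle u_q^\dagger(t_0)u_k(t_1)u_q(t_0)u_k^\dagger(t_1)\rangle .
\]
It equals the mean of $e^{\pm ik\eta}$ for the chain started from $(0,\hbar q)$. By cyclicity and the mirror symmetry, it also equals the mean of $e^{\pm iq\eta}$ for the chain started from $(0,\hbar k)$.

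Average over $q$ with the given density, and over $k$ with a Gaussian density of width $k_0$. In the second form, (B) with $\beta=1$ bounds the upper limit by the mean of $\min(1,C|k|^{-s})$. This is small for large $k_0$. The first form is the mean of $e^{-k_0^2\eta^2/2}$. Hence, for the chain started from $(0,\hbar q)$, we have $|\eta|\ge1/k_0$ at time $t_1$ with probability close to one. Applying (B) with a small $\beta$ on the remaining interval from $t_1$ to $t$ gives (C).

\begin{thebibliography}{99}
\bibitem{efetov} K. B. Efetov, \emph{Supersymmetry in Disorder and Chaos} (Cambridge University Press, 1997).
\bibitem{mk} B. A. Muzykantskii and D. E. Khmelnitskii, JETP Lett. {\bf 62}, 76 (1995).
\bibitem{aasa} A. V. Andreev, O. Agam, B. D. Simons, and B. L. Altshuler, Phys. Rev. Lett. {\bf 76}, 3947 (1996).
\bibitem{te} D. Taras-Semchuk and K. B. Efetov, Phys. Rev. B {\bf 64}, 115301 (2001).
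\bibitem{gm} I. V. Gornyi and A. D. Mirlin, arXiv:cond-mat/0107552.
\bibitem{ke} V. R. Kogan and K. B. Efetov, arXiv:cond-mat/0211258.
\bibitem{est} K. B. Efetov, G. Schwiete, and K. Takahashi, Phys. Rev. Lett. {\bf 92}, 026807 (2004).
\bibitem{ma} J. M\"uller and A. Altland, arXiv:nlin/0411055; J. M\"uller, T. Micklitz, and A. Altland, arXiv:0707.2274.
\bibitem{al} I. L. Aleiner and A. I. Larkin, Phys. Rev. B {\bf 54}, 14423 (1996).
\bibitem{brouwer} P. W. Brouwer, Phys. Rev. B {\bf 76}, 165313 (2007).
\bibitem{vl} M. G. Vavilov and A. I. Larkin, Phys. Rev. B {\bf 67}, 115335 (2003).
\bibitem{sgb} P. G. Silvestrov, M. C. Goorden, and C. W. J. Beenakker, Phys. Rev. Lett. {\bf 90}, 116801 (2003).
\bibitem{mic} T. Micklitz and A. Altland, arXiv:0901.3137.
\bibitem{wkr} D. Waltner, J. Kuipers, and K. Richter, arXiv:1007.1595.
\bibitem{vp} E. Vallini and S. Pappalardi, arXiv:2411.12050.
\bibitem{gomez} N. G\'omez Brucks, I. Garc\'{\i}a-Mata, and D. A. Wisniacki, arXiv:2610.34615.
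\bibitem{bs} M. Bo\.zejko and R. Speicher, Math. Ann. {\bf 300}, 97 (1994).
\bibitem{sw} W. M{\l}otkowski, Infin. Dimens. Anal. Quantum Probab. Relat. Top. {\bf 7}, 27 (2004); R. Speicher and J. Wysocza\'nski, arXiv:1603.08758.
\bibitem{cf} M. Caspers and P. Fima, arXiv:1411.2799.
\bibitem{cosy} G. C\'ebron, P. Oliveira Santos, and P. Youssef, arXiv:2411.13062.
\bibitem{bl} P. Bougerol and J. Lacroix, \emph{Products of Random Matrices with Applications to Schr\"odinger Operators} (Birkh\"auser, 1985).
\bibitem{sm} N. Schopohl and K. Maki, Phys. Rev. B {\bf 52}, 490 (1995).
\bibitem{nvh} A. Nahum, S. Vijay, and J. Haah, Phys. Rev. X {\bf 8}, 021014 (2018).
\bibitem{bbv} A. S. Bandeira, M. T. Boedihardjo, and R. van Handel, Invent. Math. {\bf 234}, 419 (2023).
\bibitem{aw} R. Ahlswede and A. Winter, IEEE Trans. Inf. Theory {\bf 48}, 569 (2002). For the inequality $\langle e^{A+B}\rangle\le\langle e^Ae^B\rangle$ with a general trace, see M. B. Ruskai, Commun. Math. Phys. {\bf 26}, 280 (1972).
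\bibitem{jz} M. Junge and Q. Zeng, arXiv:1505.07852.
\bibitem{bms} D. Voiculescu, Int. Math. Res. Not. {\bf 2000}, 79 (2000); S. T. Belinschi, T. Mai, and R. Speicher, J. Reine Angew. Math. {\bf 732}, 21 (2017).
\bibitem{haag} U. Haagerup, Fields Inst. Commun. {\bf 12}, 127 (1997); F. Lehner, J. Funct. Anal. {\bf 183}, 451 (2001).
\bibitem{zirn} M. R. Zirnbauer, J. Phys. A {\bf 29}, 7113 (1996).
\bibitem{aghm} A. Altland, S. Gnutzmann, F. Haake, and T. Micklitz, arXiv:1412.5336.
\bibitem{hh} P. Hall and C. C. Heyde, \emph{Martingale Limit Theory and Its Application} (Academic Press, 1980), Chap.~3.
\end{thebibliography}

\end{document}
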